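\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openq}[theorem]{Open Question}
\numberwithin{equation}{section}

\begin{document}

\title{A completeness theorem for spectra of $\mathcal{L}_{\omega_1,\omega}$-sentences}
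\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keisler's completeness theorem gives an absolute criterion for an $\lomegaone$-sentence to have a
model of size $\aleph_1$. We show that, consistently, there is such a criterion in every cardinal.
Every model of GCH has a generic extension with the same reals and cofinalities in which GCH and the
following hold.
\begin{enumerate}
\item For every countable $\alpha$, an $\lomegaone$-sentence has a model of size $\aleph_\alpha$ if
and only if it has one inside some $\omega$-model of a fragment of ZFC+GCH.
\item For every infinite cardinal $\kappa$, the set of $\lomegaone$-sentences with a model of size
$\kappa$ is analytic.
\item All spectra are maximal at once. If a sentence can be forced to have a model of size
$\beth_\alpha$, for countable $\alpha$, then it already has a model of size $\aleph_\alpha$.
\item The transfer principle $(\kappa^{+\alpha},\kappa)\to(\aleph_\alpha,\aleph_0)$ holds for
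$\lomegaone$, for every infinite $\kappa$ and every countable $\alpha$.
\end{enumerate}
The proof uses neither large cardinals nor morasses.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{consdef}
The \emph{spectrum} $Spec(\psi)$ of an $\lomegaone$-sentence $\psi$ is the class of sizes of its
infinite models.

Let $\alpha$ be a countable ordinal. We say that $\psi$ is \emph{$\alpha$-consistent} if there is an
$\omega$-model of $\mathrm{ZFC}^-$ that contains a real coding $\alpha$ and $\psi$, and satisfies:
\begin{itemize}
\item $|H(\aleph_j)|=\aleph_j$ for all $j\le\alpha$, and $H(\aleph_{\alpha+1})$ is a set;
\item $\psi$ has a model of size $\aleph_\alpha$.
\end{itemize}
Here $\mathrm{ZFC}^-$ is ZFC without the power set axiom, formulated with collection and the
well-ordering principle.
\end{definition}

Being $\alpha$-consistent is a $\Sigma^1_1$ property of codes for $\psi$ and $\alpha$, so it is
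absolute. Equivalently, it says that an explicit theory is consistent in $\omega$-logic. Under GCH,
if $\aleph_\alpha\in Spec(\psi)$, then $H(\aleph_{\alpha+2})$ witnesses that $\psi$ is
$\alpha$-consistent. By a completeness theorem at $\aleph_\alpha$ we mean the converse. It is
immediate for $\alpha=0$. For $\alpha=1$ it follows from Keisler's completeness theorem for
$\lomegaone(Q)$ in \cite{KeislerQ}.

\begin{theorem}[Keisler]\label{keisler}
Every $1$-consistent sentence has a model of size $\aleph_1$.
\end{theorem}

Large models are also governed by an absolute criterion (see \cite{KeislerBook}).

\begin{theorem}[Morley, L\'opez-Escobar]\label{morley}
The following are equivalent: $\psi$ has a model of size $\beth_{\omega_1}$; $\psi$ has models of
all infinite sizes; the Skolemization of $\psi$ has a countable model with an infinite sequence of
indiscernibles.
\end{theorem}

Between these two theorems, model existence depends on set theory. Friedman, Hyttinen and Koerwien
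\cite{FHK} and Milovich and Souldatos \cite{MS} showed from large cardinals that having a model of
size $\aleph_\alpha$ is not absolute between models of GCH, for each $2\le\alpha<\omega_1$. Sinapova
and Souldatos \cite{SS} used Kurepa trees to produce one sentence whose spectrum changes drastically
from one universe to another, and Marangelis \cite{Marangelis} extended this to higher Kurepa trees.
In each of these arguments a sentence codes a combinatorial object, and the object is then added or
destroyed. This leaves two general questions. Which sentences \emph{can} have a model of size
$\aleph_\alpha$? Can they all have such models at the same time? We answer both questions under GCH.

\begin{theorem}\label{main}
Assume GCH. There is a generic extension $W$, with the same reals and the same cofinalities, in which
GCH holds and, for every $\lomegaone$-sentence $\psi$ and every countable $\alpha$,
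\[
\aleph_\alpha\in Spec(\psi)\iff\psi\text{ is $\alpha$-consistent.}
\]
\end{theorem}

The equivalence is not a consequence of ZFC+GCH. The sentence in \cite{SS} is $2$-consistent, and
under CH it has a model of size $\aleph_2$ only if there is a Kurepa tree.

The closest earlier results concern first-order logic. Jensen proved the transfer theorems
$(\kappa^{+n},\kappa)\to(\lambda^{+n},\lambda)$ in $L$, using morasses of higher gap. See
\cite{Devlin} for $n=2$ and Velleman \cite{VellemanGap2} for $n=3$. Those proofs rely on
compactness, so they do not keep types omitted. They also do not have to pass a singular cardinal, as
we must do from $\aleph_{\omega+1}$ on.

Several of our ideas come from that work. The amalgamation of a structure with a copy of itself is
the successor step of a morass. Our limit stages follow Velleman's linear limits
\cite{VellemanLinear}. The countable homogeneous models of Jensen's gap-two proof are replaced by
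Ressayre's $\Sigma_A$-saturated models \cite{Ressayre}. Forcing conditions that remember how they
were built go back to Baumgartner and Shelah \cite{BS}, and Irrgang \cite{Irrgang} has organized
forcing along morasses of gap one and two.

Our construction works with all cardinals below $\aleph_\alpha$ together. For each $j<\alpha$ we
force a \emph{program}, which is a list of instructions for building a sequence of structures of size
$\aleph_j$ and embeddings between them. Each program simulates small parts of the programs above it.
The lowest program involves only countable structures, and we can carry it out starting from any
$\alpha$-consistent sentence. By simulation this carries out all the other programs, and they supply
$\aleph_\alpha$ many distinct elements.

Section \ref{modeltheory} develops the model theory and derives items (2)--(4) of the abstract from
Theorem \ref{main}. Section \ref{Consistency} proves Theorem \ref{main}.

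\section{Towers of Hulls and $\lomegaone$}\label{modeltheory}

Fix a countable ordinal $\alpha\ge2$. The ordinals $j<\alpha$ are called \emph{levels}. The language
$\LL$ consists of $\in$, a constant $\ba$, and constants for the ordinals $\le\max(\alpha,\omega)$.
The letter $A$ denotes a countable admissible set that contains $\alpha$ and $\omega$. We refer to
\cite{Barwise} for the fragment $\LL_A$ and for the Barwise completeness and compactness theorems.

\begin{definition}
A structure $M$ is \emph{$\Sigma_A$-saturated} if the following hold for every finite tuple $\bar a$
from $M$.
\begin{enumerate}[(i)]
\item A $\Sigma_1(A)$ set of $\LL_A$-formulas $\varphi(x,\bar a)$ is realized in $M$, provided that
each of its $A$-finite subsets is.
\item Let $I\in A$, and let $\Gamma$ be a $\Sigma_1(A)$ set of pairs $(i,\varphi)$ with $i\in I$.
Suppose that for each $A$-finite $\Gamma'\subseteq\Gamma$ there is $i\in I$ such that
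$M\models\varphi(\bar a)$ whenever $(i,\varphi)\in\Gamma'$. Then there is such an $i$ for $\Gamma$.
\end{enumerate}
\end{definition}

We use the following theorem from \cite{Ressayre}; see also \cite[Section 5]{DKKL}. All languages in
it are $A$-finite.

\begin{theorem}[Ressayre]\label{ressayre}
Every consistent $\Sigma_1(A)$ theory has a countable $\Sigma_A$-saturated model. If $M$ is countable
and $\Sigma_A$-saturated, and $T'$ is a $\Sigma_1(A)$ theory in a larger language whose
$\LL_A$-consequences hold in $M$, then $M$ has a $\Sigma_A$-saturated expansion that satisfies $T'$.
\end{theorem}

For a set $\Gamma\in A$ of $\LL_A$-formulas, let $E_\Gamma(x)$ be the $\LL_A$-formula which says that
$x$ contains all the constants and that the formulas in $\Gamma$ are absolute between $x$ and the
universe. Let $E(x)$ mean that $E_\Gamma(x)$ holds for all $\Gamma$. A first-order formula of
$\LL\cup\{E\}$ is \emph{positive} if $E$ occurs in it only positively. A \emph{term} is a first-order
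$\LL$-definable operation.

\begin{definition}\label{hulls}
The following notions are all expressed by positive formulas.
\begin{enumerate}
\item A \emph{$j$-hull} is a set $m\supseteq\aleph_j$ of size $\aleph_j$ such that $E(m)$. If
$j=l+1$, we also require that $m$ is closed under $\aleph_l$-sequences.
\item A \emph{$j$-placement} is the inverse $i\colon b\to m$ of the transitive collapse of a
$j$-hull. We call $b$ a \emph{$j$-object}. We regard $b$ as a structure in which $\ba$ denotes
$i^{-1}(\ba)$, and we use the same letter for its universe.
\item A \emph{$j$-tower} is a sequence $s=\langle s_l\mid j\le l<\alpha\rangle$, where $s_l$ is an
$l$-placement and $s_l\in\ran s_{l'}$ for $l<l'$. It is a tower \emph{over} $\dom s_j$. We write
$s(x)$ for $s_j(x)$, and $s^l$ for the tail of $s$ that starts at $l$.
\item Let $m$ be a $(j+1)$-hull. A \emph{twin pair for $m$} is a pair $(z,z')$ of $j$-placements of
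the same object such that $m\in\ran z$, $z'\in m$, and $z'(x)=z(x)$ whenever $z(x)\in m$.
\end{enumerate}
\end{definition}

An element of a $j$-hull that has size $\le\aleph_j$ is a subset of the hull. So the ranges in a
tower increase, and a $j$-placement fixes every element of its range that has hereditary size
$\le\aleph_j$. If $j$ is a successor, every $j$-hull includes $H(\aleph_j)$.

Let $T'_A$ be the following theory, in two disjoint copies $\LL,\LL'$ of the language together with
symbols $F$ and $c$.
\begin{enumerate}[(T1)]
\item The $\LL$-structure satisfies $\mathrm{ZFC}^-$, the ordinal constants denote the corresponding
standard ordinals, $\alpha$ is countable, and $|H(\aleph_j)|=\aleph_j$ for $j\le\alpha$.
\item For each $\Gamma\in A$, the $\LL$-structure satisfies the following, with $E_\Gamma$ in place
of $E$: for all $x$ and all levels $j$ there is a $j$-tower $s$ with $x\in\ran s_j$.
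\item $F$ is an $\LL_A$-elementary embedding of the $\LL$-structure into the $\LL'$-structure. In the
latter, $c$ is a countable set whose elements are the values of $F$.
\end{enumerate}
Let $T_A$ be the set of $\LL_A$-consequences of $T'_A$. It is $\Sigma_1(A)$ by Barwise completeness.
A \emph{world} is a countable $\Sigma_A$-saturated model of $T_A$, for some specified $A$. An
\emph{embedding} of worlds is an $\LL_A$-elementary map between worlds with the same $A$.

\begin{lemma}\label{worlds}
Let $M$ be a world.
\begin{enumerate}
\item Embeddings preserve and reflect positive formulas.
\item Every object of $M$ is a world, and its placements are embeddings into $M$.
\item For all $x\in M$ and $j<\alpha$ there is a $j$-tower $s\in M$ with $x\in\ran s_j$. Every
$j$-placement is the first entry of a $j$-tower.
\item The direct limit of a countable chain of worlds and embeddings is a world.
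\item $M$ is isomorphic to a $0$-object of some world.
\item Let $z$ be a $j$-placement and let $m\in\ran z$ be a $(j+1)$-hull. There are $z'$ and $z^+$ in
$M$ such that $(z,z')$ is a twin pair for $m$ and $(z^+,z)$ is a twin pair for $z^+(z^{-1}(m))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For positive $\varphi$, let $\varphi_\Gamma$ be the result of replacing $E$ by $E_\Gamma$. In a
world, $\varphi$ holds if and only if all the $\varphi_\Gamma$ hold. This follows by induction on
$\varphi$, using that the sets $\Gamma$ are directed for $\vee$, and using saturation for $\exists$.
It gives (1). Together with (T2) it gives the first part of (3). For the second part, follow the
placement by a $(j+1)$-tower whose first range contains it.

A hull $m$ is an $\LL_A$-elementary substructure of $M$. It is saturated, because we can add the
formula $x\in m$ to a type. This proves (2). Item (4) holds because saturation involves only finitely
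many parameters at a time. For (5), expand $M$ to a saturated model of $T'_A$ by Theorem
\ref{ressayre}. The $\LL'$-structure is a world in which $c$ is a $0$-hull isomorphic to $M$.

For (6), let $b=\dom z$, let $x_0=z^{-1}(m)$, and let $R$ be the restriction of $z$ to
$\{x\mid z(x)\in m\}$. By the closure of $m$, the sets $b$, $x_0$ and $R$ belong to $m$. Fix
$\Gamma$, and read ``placement'' with $E_\Gamma$ in place of $E$. By elementarity $m$ contains a
placement of $b$ that extends $R$. Next, for every $y\in m$ there is a placement $i\supseteq R$ of
$b$ with $y\in i(x_0)$, namely $z$. By elementarity the same is true for every $y\in M$, and in
particular for $y=z$. Saturation now gives $z'$ and $z^+$ that work for all $\Gamma$.
\end{proof}

\begin{lemma}\label{start}
Suppose that $\psi$ is $\alpha$-consistent. There is a world in which $\ba$ is a model of $\psi$ with
universe $H(\aleph_\alpha)$, with Skolem functions for a countable fragment containing $\psi$, and
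with its symbols indexed by natural numbers.
\end{lemma}

\begin{proof}
Let $N$ be a countable witness, let $r\in N$ code $\alpha$ and $\psi$, and let $A$ be the least
admissible set that contains $r$ and $\omega$. Then $A$ is included in the well-founded part of $N$.
Let $\chi\in\LL_A$ express the conclusion about $\ba$. Choose $\ba$ in $H=H(\aleph_{\alpha+1})^N$ so
that $H\models\chi$.

For each $\Gamma\in A$, the model $N$ has a correct satisfaction relation on $H$ for the formulas in
$\Gamma$. So $N$ can build the towers required by (T2), using its cardinal arithmetic to close the
hulls under sequences. It can also build a countable $\Gamma$-elementary substructure $c$ of $H$.
Taking $c$ as the $\LL$-structure and $H$ as the $\LL'$-structure, for large enough $\Gamma$, we
satisfy any given $A$-finite part of $T'_A+\chi$. By Barwise compactness $T_A+\chi$ is consistent,
and Theorem \ref{ressayre} applies.
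\end{proof}

\subsection{Programs}

A program describes a sequence of objects $b_\xi$, in which each $b_\xi$ contains towers over earlier
objects. These towers are called \emph{arrows}. A \emph{word} from $\varepsilon$ to $\xi$ is a string
$g_n\cdots g_1$ of arrows that form a path from $\varepsilon$ to $\xi$. Its \emph{stages} are the
points of the path, and its value is $g_n(g_{n-1}(\cdots(g_1)\cdots))$.

\begin{definition}\label{program}
A \emph{$j$-program} $H$ has \emph{stages} $\xi\le\gamma$, for some $\gamma<\aleph_{j+1}$. It has a
variable $b_\xi$ for each stage, and the following further data.
\begin{enumerate}[(a)]
\item Stage $0$ has the constraint that $b_0$ is a $j$-object.

\item A stage $\xi=\zeta+1$ has a variable $o_\xi$, a finite set $\dep(\xi)\subseteq\xi$ containing
$\zeta$, and one or two terms $g(o)$. It also has a positive formula $\Phi(o,\bar x)$, its
\emph{requirement}, which says in particular that each $g(o)$ is a $j$-tower over $b_\zeta$. The
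$\bar x$ are variables whose stages lie in $\dep(\xi)$. The constraint is that
$\Phi(i(o_\xi),\bar x)$ holds for some $j$-placement $i$ of $b_\xi$. Each $g(o_\xi)$, computed in
$b_\xi$, is an arrow from $\zeta$ to $\xi$.

\item A limit stage $\delta$ has a club $C_\delta\subseteq\delta$. For each $\varepsilon\in C_\delta$
it has a variable $e^\delta_\varepsilon$, which is an arrow from $\varepsilon$ to $\delta$. The
stages of this variable are $\delta$ and $\varepsilon$.

If $\varepsilon<\varepsilon'$ are consecutive in $C_\delta$, then $\varepsilon'$ is a successor
stage, and a word $w_{\varepsilon\varepsilon'}$ from $\varepsilon$ to $\varepsilon'$ is specified
whose stages lie in $\dep(\varepsilon')\cup\{\varepsilon'\}$. If $\eta$ is a limit point of
$C_\delta$, then $C_\eta=C_\delta\cap\eta$, with the same words, and we put
$w_{\varepsilon\eta}=e^\eta_\varepsilon$. If $\varepsilon<\varepsilon'<\varepsilon''$ and
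$\varepsilon',\varepsilon''$ are consecutive in $C_\delta$, we put
$w_{\varepsilon\varepsilon''}=w_{\varepsilon'\varepsilon''}w_{\varepsilon\varepsilon'}$.

The constraints say that $i(e^\delta_\varepsilon)$ is a $j$-tower over $b_\varepsilon$ for some
$j$-placement $i$ of $b_\delta$, and that
$e^\delta_\varepsilon=e^\delta_{\varepsilon'}(w_{\varepsilon\varepsilon'})$ for
$\varepsilon<\varepsilon'$ in $C_\delta$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{piece} of $H$ is a set $c$ of stages such that $0\in c$, $\dep(\xi)\subseteq c$ for successor
$\xi\in c$, and $C_\delta\cap c$ is cofinal in $c\cap\delta$ for limit $\delta\in c$. The variables
of $c$ are those whose stages lie in $c$. A \emph{realization} of $c$ assigns elements of a world to
these variables so that the constraints among them hold.

A formula $\varphi(t,\bar x)$ is \emph{valid} in $H$ if there is a finite piece, containing the last
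stage $\gamma$ and the stages of $\bar x$, such that $\varphi$ holds for every realization of this
piece in any world and every $j$-tower $t$ over $b_\gamma$ in that world.

We require all programs to be \emph{sound}. This means that for each successor stage $\xi$ and each
of its terms $g$, the formula $\exists o\,(\Phi(o,\bar x)\wedge g(o)=t)$ is valid in $H\rest\xi$.
\end{definition}

\begin{observation}\label{basic}
Let $c$ be a piece.
\begin{enumerate}
\item Every finite subset of $c$ lies in a finite piece $c'\subseteq c$ with the same maximum. This
follows by induction on the maximum. In particular, valid formulas are closed under conjunction.

\item In a realization of $c$, the values of the variables of $c\cap\xi$ belong to $b_\xi$, and every
placement of $b_\xi$ fixes them. This follows by induction on $\xi\in c$, since there are arrows into
$\xi$ from cofinally many points of $c\cap\xi$. So ``some placement'' in the constraints can be
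replaced by ``every placement''. Also, if $g$ is an arrow from $\zeta$ to $\xi$ and $t$ is a tower
over $b_\xi$, then
\begin{equation}\label{assoc}
t(g(x))=t(g)(x)\qquad\text{for }x\in b_\zeta.
\end{equation}
In the same way, the value of a concatenation $vu$ of words is $v(u)$.

\item If $\varepsilon<\varepsilon'<\varepsilon''$ lie in $C_\delta\cap c$, then the stages of
$w_{\varepsilon\varepsilon''}$ lie in $c$, and
$w_{\varepsilon\varepsilon''}=w_{\varepsilon'\varepsilon''}(w_{\varepsilon\varepsilon'})$ in every
realization. This follows by induction on $\varepsilon''$. At a limit point it is a constraint.

\item Let $\delta\in c$ be a limit and let $\varepsilon^*\in C_\delta\cap c$. Suppose that
$c\cap\delta$ is realized, and that $b_\delta$ and the $e^\delta_\varepsilon$ with
$\varepsilon^*\le\varepsilon\in c$ have values that satisfy their constraints. By (3), putting
$e^\delta_\varepsilon=e^\delta_{\varepsilon^*}(w_{\varepsilon\varepsilon^*})$ for smaller
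$\varepsilon$ gives the unique extension to a realization of $c\cap(\delta+1)$. We call this
\emph{completing from} $\varepsilon^*$.
\end{enumerate}
\end{observation}

\begin{lemma}[Gluing]\label{glue}
Let $c,d$ be pieces such that $\xi=\max d$ belongs to $c$ and $c\cap\xi\subseteq d$. Then $c\cup d$
is a piece. Realizations of $c$ and $d$ in one world that agree on their common variables extend
uniquely to $c\cup d$, and the new variables are given by words in the old ones.
\end{lemma}

\begin{proof}
The first statement is clear. The new variables are the $e^\delta_\varepsilon$ with
$\xi<\delta\in c$ and $\varepsilon\in d\setminus c$. By recursion on $\delta$, complete from a point
of $C_\delta\cap c$ that is at least $\xi$. The constraints of $c$ show that this does not change the
old values.
\end{proof}

Each constraint of $c\cup d$ follows from finitely many constraints of $c$ and $d$. So Lemma
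\ref{glue} also applies when the values are terms and the constraints are known to be valid.

The next lemma says that any finite part of a program can be carried out, even out of order.

\begin{lemma}[Extension]\label{extension}
Let $c$ be a finite piece with maximum $\gamma$, realized in a world $M$.
\begin{enumerate}[(a)]
\item The realization extends in $M$ to every finite piece $d\supseteq c$ with maximum $\gamma$.
\item Let $u$ be a word from $\gamma$ to $\xi$, and let $s\in M$ be a $j$-tower over $b_\gamma$. The
realization extends in $M$ to a finite piece with maximum $\xi$, in such a way that $t(u)=s$ for some
$j$-tower $t\in M$ over $b_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts, for all worlds, by induction on the maximum of the extended piece.

For (b), let $g$ be the last arrow of $u$, and say that it goes from $\zeta$ to $\xi$. If $u=g$, put
$s'=s$. If $u=gu'$, use the inductive hypothesis to extend the realization up to $\zeta$, with a
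tower $s'$ over $b_\zeta$ such that $s'(u')=s$. By \eqref{assoc} it is enough to arrange $t(g)=s'$.

Suppose that $\xi=\zeta+1$. By (a) we may enlarge the piece so that it includes $\dep(\xi)$ and the
piece that witnesses soundness. We get $o\in M$ that meets the requirement and has $g(o)=s'$. Choose
a $j$-tower $t$ with $o\in\ran t_j$, and put $b_\xi=\dom t_j$ and $o_\xi=t_j^{-1}(o)$. If $\xi$ is a
limit, choose $t$ with $s'\in\ran t_j$, put $b_\xi=\dom t_j$ and $e^\xi_\zeta=t_j^{-1}(s')$, and
complete from $\zeta$.

For (a), it is enough to extend the realization to some finite piece with maximum $\gamma$ that
contains a given $\zeta\in\gamma\setminus c$. Let $\xi=\min(c\setminus\zeta)$, which is a limit
stage. If $\xi<\gamma$, apply the inductive hypothesis to $c\cap(\xi+1)$ and glue.

So assume $\xi=\gamma$. Then $\varepsilon=\max(c\cap\gamma)$ lies in $C_\gamma$. Choose
$\varepsilon^*\in C_\gamma$ with $\varepsilon^*\ge\zeta$. The world $b_\gamma$ contains our
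realization of $c\cap\gamma$, and in it $e^\gamma_\varepsilon$ is a tower over $b_\varepsilon$. Apply
(b) and then (a) inside this world. We get a realization of a finite piece that contains $\zeta$ and
has maximum $\varepsilon^*$, and a tower $t\in b_\gamma$ over $b_{\varepsilon^*}$ with
$t(w_{\varepsilon\varepsilon^*})=e^\gamma_\varepsilon$. This is also a realization in $M$, because a
placement of $b_\gamma$ fixes its values. Put $e^\gamma_{\varepsilon^*}=t$ and complete from
$\varepsilon^*$. By Observation \ref{basic}(3), the old values are unchanged.
\end{proof}

\subsection{Spectra and Cardinal Transfer}

We record the consequences of Theorem \ref{main}. Let $W$ be the extension given there.

\begin{corollary}
In $W$, for every infinite cardinal $\kappa$, having a model of size $\kappa$ is an analytic property
of codes for $\lomegaone$-sentences.
\end{corollary}

\begin{proof}
Use Theorem \ref{main} if $\kappa<\aleph_{\omega_1}$. Otherwise $\kappa\ge\beth_{\omega_1}$, and
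Theorem \ref{morley} applies.
\end{proof}

\begin{corollary}
Assume GCH. For every $\psi$ and every countable $\alpha$, the following are equivalent.
\begin{enumerate}
\item $\psi$ is $\alpha$-consistent.
\item In some generic extension, $\psi$ has a model of size $\beth_\alpha$.
\item In some generic extension with the same reals and cofinalities, GCH holds and $\psi$ has a
model of size $\aleph_\alpha$.
\end{enumerate}
In $W$ these are also equivalent to $\aleph_\alpha\in Spec(\psi)$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(3) and the last statement, and (3)$\Rightarrow$(2) is
trivial. Assume (2), and in that extension collapse $\beth_{j+1}$ to $\beth_j^+$ for all $j<\alpha$,
as in the standard forcing of GCH (see \cite{Jech}). Then GCH holds below $\aleph_\alpha$, and the
model has size at least $\aleph_\alpha$. So $\psi$ is $\alpha$-consistent there, and (1) follows by
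absoluteness.
\end{proof}

A model $M$ with a distinguished predicate $P$ has \emph{type} $(\lambda,\kappa)$ if $|M|=\lambda$
and $|P^M|=\kappa$.

\begin{corollary}
In $W$, let $\kappa$ be infinite and let $1\le\alpha<\omega_1$. Every $\lomegaone$-sentence with a
model of type $(\kappa^{+\alpha},\kappa)$ has a model of type $(\aleph_\alpha,\aleph_0)$.
\end{corollary}

\begin{proof}
Add to the sentence the statement that $P$ is enumerated by countably many distinct new constants.
After we collapse $\kappa$ to $\omega$, GCH holds and the new sentence has a model of size
$\aleph_\alpha$. So it is $\alpha$-consistent, and it has a model of size $\aleph_\alpha$ in $W$.
\end{proof}

\section{Consistency Results}\label{Consistency}

We now prove Theorem \ref{main}. Assume GCH. The cases $\alpha\le1$ are covered by the
L\"owenheim--Skolem theorem and Theorem \ref{keisler}. We first define conditions for a fixed
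$\alpha\ge2$, and later take a product over all $\alpha$.

\subsection{Conditions}

Let $k$ be a level that is $0$ or a successor. A \emph{precondition} with \emph{base} $k$ consists of
the following data for each level $j\ge k$:
\begin{itemize}
\item a $j$-program $H_j$ with last stage $\gamma_j$, whose variables are said to have \emph{level}
$j$;
\item a set $L_j$ of at most $\aleph_j$ variables of higher levels, said to be \emph{labelled at}
$j$;
\item for each $x\in L_j$ a \emph{label} $\sigma_j(x)$. This is a \emph{term of level $j$}, that is,
a term in $t$ and finitely many variables of $H_j$.
\end{itemize}
A formula in $t$, the variables of $H_j$ and the members of $L_j$ is \emph{valid at $j$} if it is
valid in $H_j$ once the members of $L_j$ are replaced by their labels. When a formula or term of
level $l$ is read at a level $j<l$, we replace $t$ by $t^l$. We write $\varphi[s]$ for the result of
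substituting $s$ for $t$.

A formula \emph{descends from $l$} if it is valid at $l$ and, for all sufficiently large $j$ with
$k\le j<l$, its variables are labelled at $j$ and it is valid at $j$. For a successor $l>k$ the last
clause refers only to $j=l-1$.

\begin{definition}
A precondition is a \emph{condition} if the following hold.
\begin{enumerate}[(C1)]
\item For $k\le j<l$, the last object $b_{\gamma_l}$ of $H_l$ is labelled at $j$, and
$b_{\gamma_l}=\dom t_l$ is valid at $j$.
\item If $l>k$ is a limit, all constraints of $H_l$ descend from $l$. If $l=j+1>k$, the variables of
level $l$ in $L_j$ are exactly the variables of a piece $c_j$ of $H_l$, and the constraints of $c_j$
descend from $l$.
\item If $j<l$ and $x\in L_j$ has level above $l$, then $x\in L_l$, and the equation $x=\sigma$
descends from $l$ for some term $\sigma$ of level $l$.
\end{enumerate}
\end{definition}

The \emph{trivial} condition has all $\gamma_j=0$ and only the labels required by (C1). For a
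successor level $\beta\ge k$, we write $p\rest\beta$ for the part of $p$ at the levels $\ge\beta$. It
is a condition with base $\beta$.

\begin{lemma}[Transfer]\label{transfer}
Let $j<l$ be levels of a condition. Let $\varphi$ be a formula in $t$ and variables of level $\ge l$
that are labelled at $j$. If $\varphi$ is valid at $l$, then it is valid at $j$.
\end{lemma}

\begin{proof}
By (C3) the variables of $\varphi$ are labelled at all levels in $[j,l)$. By induction on $l$, it is
enough to show that $\varphi$ is valid at some $j'\in[j,l)$. Replace the variables of level above $l$
by the terms from (C3). We get a formula $\varphi'$ that is valid in $H_l$, as witnessed by a finite
piece $d$. For all large $j'<l$, the variables of $\varphi'$ are labelled at $j'$, and
$\varphi\leftrightarrow\varphi'$ is valid at $j'$.

If $l$ is a limit, take $j'$ so large that the constraints of $d$ are valid at $j'$. Then $\varphi'$
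is valid at $j'$, by (C1). If $l=j'+1$, take a finite piece $c\subseteq c_{j'}$ that contains
$\gamma_l$ and the stages of the variables of $\varphi'$. Its constraints are valid at $j'$. By Lemma
\ref{extension}(a), every realization of $c$ extends to a piece that includes $d$. So again
$\varphi'$ is valid at $j'$.
\end{proof}

\begin{definition}
Let $p,q$ be preconditions with the same base. Suppose that each $H^q_j$ properly end-extends $H^p_j$
and that $L^p_j\subseteq L^q_j$. A \emph{morphism} $u\colon q\to p$ is a sequence of words $u_j$ from
$\gamma^p_j$ to $\gamma^q_j$ such that the following hold in $q$.
\begin{enumerate}[(M1)]
\item For $x\in L^p_j$, the equation $x=\sigma^p_j(x)[t(u_j)]$ is valid at $j$.
\item For $j<l$, the variables of $u_l$ are labelled at $j$, and $t(u_j)^l=t^l(u_l)$ is valid at $j$.
\end{enumerate}
The morphism is \emph{marked} if each $\gamma^q_j$ is a successor stage and $\dep(\gamma^q_j)$
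contains all the other stages of $u_j$. An \emph{extension} of a condition $p$ is a condition with a
morphism to $p$.
\end{definition}

\begin{observation}\label{persist}
Let $u\colon q\to p$ be a morphism. If $\varphi$ is valid at $j$ in $p$, then $\varphi[t(u_j)]$ is
valid at $j$ in $q$, by (M1). If $\varphi$ descends from $l$ in $p$, then $\varphi[t(u_l)]$ descends
from $l$ in $q$, by (M2). It follows that morphisms compose by concatenation. It also follows that if
$p$ is a condition, then $q$ satisfies (C2) and (C3) as far as the constraints and labelled variables
of $p$ are concerned.
\end{observation}

We have three ways to extend a condition: steps, limits and jumps.

\begin{lemma}[Steps]\label{step}
Let $n$ be a level of a condition $p$. Let $\bar x$ be variables of level $\ge n$, each labelled at
all levels of $p$ below its own. Let $\Phi(y,t,\bar x)$ be a positive formula such that
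$\exists y\,\Phi$ is valid at every level $j\le n$. Assume also that $\Phi(y,t,\bar x)$ implies
$\Phi(y,t^l,\bar x)$ whenever $t$ is a $j$-tower and $j\le l\le n$.

Then there is a condition $p^+$ with one more stage at each level, a morphism $g\colon p^+\to p$, and
terms $y_j$ such that $\Phi(t(y_j),t(g_j),\bar x)$ is valid at $j$ for all $j\le n$.
\end{lemma}

\begin{proof}
For $j\le n$, let $\bar x_j$ be terms of level $j$ such that $\bar x=\bar x_j$ descends from $j$. Add
a stage to $H_j$ whose variable $o_j$ is a pair $(g_j,y_j)$. Its arrow is $g_j$. Its requirement on
$(g,y)$ is that $g$ is a $j$-tower over $b_{\gamma_j}$ and that $\Phi(y,g,\bar x_j[g])$ holds. It
depends on $\gamma_j$ and on the stages occurring in $\bar x_j$. For $j>n$ do the same without $y_j$
and $\Phi$. These stages are sound.

At level $j$, label each $x\in L^p_j$ by $\sigma_j^p(x)[t(g_j)]$. For $l>j$, label the new object of
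$H_l$ by $\dom t_l$, and label $o_l$ by $t_l^{-1}(t(g_j)^l,t(y_j))$, omitting the second coordinate
if $l>n$. This makes sense because $\ran t_j\subseteq\ran t_l$. Now (M1), (M2) and (C1) hold.

The new constraint of $H_l$ descends. Indeed, $t_l$ is a placement that witnesses it, by the new
constraint of $H_j$, the assumption about tails, and the choice of $\bar x_l$. If $l=j+1$, the stages
on which the new stage depends lie in $c_j$, so we can add it to $c_j$. This gives (C2). Each new
variable is labelled at all lower levels by the same expression, and $t_l(o_l)$ is the corresponding
tail of $t(o_j)$. This gives (C3).
\end{proof}

A \emph{trivial step} is one in which $\Phi$ is always true. In a step we may enlarge the new sets
$\dep$ by the stages of any word whose variables are labelled at all lower levels. So, by following a
morphism with a trivial step, we can make it marked.

A \emph{play} with base $k$ is a sequence $\langle p_\nu\mid\nu<\lambda\rangle$ of conditions with
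base $k$, where $\lambda<\aleph_{k+1}$, together with marked morphisms $p_{\nu+1}\to p_\nu$. At limit
$\nu$ we require that $p_\nu$ is the limit of the preceding part, which we now define.

Let $\lambda$ be a limit ordinal, and let $\gamma^\nu_j$ be the last stage of $p_\nu$ at level $j$.
The \emph{limit} $q$ of the play has, at level $j$, the union of the programs followed by the stage
$\delta_j=\sup_\nu\gamma_j^\nu$. We put $C_{\delta_j}=\{\gamma_j^\nu\mid\nu<\lambda\}$, with the
words given by the morphisms of the play. Let $e^\nu_j$ be the arrow from $\gamma^\nu_j$ to
$\delta_j$. The labels at level $j$ are the following.
\begin{itemize}
\item If $x$ is first labelled at $j$ in $p_\nu$, its label is $\sigma^{p_\nu}_j(x)[t(e^\nu_j)]$.
\item For $l>j$, the label of $b_{\delta_l}$ is $\dom t_l$, and the label of $e^\nu_l$ is
$t_l^{-1}(t(e^\nu_j)^l)$.
\end{itemize}

\begin{lemma}[Limits]\label{limit}
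The limit $q$ is a condition, and each $e^\nu$ is a morphism $q\to p_\nu$. If $x$ is labelled at $j$
in some $p_\nu$, then $x\in\ran t_j$ is valid at $j$ in $q$.
\end{lemma}

\begin{proof}
The bound on $\lambda$ ensures that the programs and the sets $L_j$ have the right sizes. By
induction, for $\nu<\nu'$ the words $w_j$ from $\gamma_j^\nu$ to $\gamma_j^{\nu'}$ determined by
$C_{\delta_j}$ form a morphism $p_{\nu'}\to p_\nu$. Together with the constraint
$e^\nu_j=e^{\nu'}_j(w_j)$, this gives (M1) for every $e^\nu$. Clauses (M2) and (C1) hold by the
choice of labels.

The new constraints of $H_l$ are valid at every $j<l$. First, $t_l(e^\nu_l)=t(e^\nu_j)^l$ is a tower
over the last object of $p_\nu$ at level $l$, by (C1) for $p_\nu$. Second, by (M2) for $w$,
\[
t_l(e^\nu_l)=t(e^{\nu'}_j)(w_j)^l=t(e^{\nu'}_j)^l(w_l)=t_l\bigl(e^{\nu'}_l(w_l)\bigr).
\]
The piece $c_j$ is the union of the earlier pieces together with $\delta_{j+1}$. So (C2) holds.
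Clause (C3) holds for the new labels as in Lemma \ref{step}. For the last statement, the label of $x$
is a term in elements of the hull $\ran t_j$.
\end{proof}

\begin{lemma}[Jumps]\label{jump}
Let $p$ have base $k$, and let $\beta>k$ be a successor level. Let $q^*$ be the limit of a play that
starts with $p\rest\beta$. Then $p$ has an extension $q$ with $q\rest\beta=q^*$.
\end{lemma}

\begin{proof}
At each level $j<\beta$ add one stage as in a trivial step, and let $u_j$ be its arrow. For
$l\ge\beta$ let $u_l=e^0_l$. At a level $j<\beta$, label each $x\in L_j^p$ by
$\sigma^p_j(x)[t(u_j)]$. For $l>j$, label the last object of $H_l$ by $\dom t_l$ and label $u_l$ by
$t_l^{-1}(t(u_j)^l)$. These are the same expressions that $q^*$ uses at the levels $\ge\beta$.

The verification is the one in Lemma \ref{step}, except for the piece $c_{\beta-1}$. That piece gains
only $\delta_\beta$. It remains a piece, because its old maximum is $\min C_{\delta_\beta}$. Its new
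variables are $b_{\delta_\beta}$ and $e^0_\beta$, and their constraint is valid at $\beta-1$.
\end{proof}

Every extension of $p\rest\beta$ can be continued by trivial steps to a play of length $\omega$. So
Lemma \ref{jump} lets us work at the levels $\ge\beta$ and update the lower levels afterwards.

\subsection{Density}

\begin{lemma}\label{witness}
Let $n$ be a level of $p$. Let $\Phi(y,t,\bar x)$ be positive, where $\bar x$ are variables of $H_n$,
and let $\exists y\,\Phi$ be valid at $n$. There are an extension $u\colon q\to p$ and a term $y^*$ of
level $n$ such that $\Phi(y^*,t(u_n),\bar x)$ is valid at $n$ in $q$. If $n+1<\alpha$, the piece
$c_n$ gains only stages above $\gamma^p_{n+1}$.
\end{lemma}

\begin{proof}
Choose a level $\beta\le n$ of $p$, not a limit, such that $\bar x$ is labelled at all levels in
$[\beta,n)$. If $n$ is not a limit take $\beta=n$, and otherwise use (C2). By Lemma \ref{transfer},
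Lemma \ref{step} applies to $p\rest\beta$ and $\Phi(y,t^n,\bar x)$. If $\beta$ is above the base of
$p$, continue with trivial steps and jump. Observation \ref{persist} supplies $y^*$.
\end{proof}

\begin{lemma}\label{insert}
Let $j$ and $j+1$ be levels of $p$. Every stage $\zeta$ of $H_{j+1}$ belongs to $c_j$ in some
extension of $p$.
\end{lemma}

\begin{proof}
We write $c$ for the piece $c_j$ of the current condition. Assume that $\zeta\notin c$, and let
$\xi=\min(c\setminus\zeta)$. This is a limit stage. We show by induction on $\xi$ that $\zeta$ can be
added to $c$ without adding any stage in $[\xi,\gamma^p_{j+1}]$. Note that labelling more variables
of level $j+1$ at $j$ affects only (C2).

First we arrange that $c\cap\xi$ has a maximum. If it has none, then $\eta=\sup(c\cap\xi)\le\zeta$ is
a limit point of $C_\xi$. Consider the following positive statement about $y$ and $t$:
\begin{quote}
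in $b_\xi$, $y$ is a $(j+1)$-tower, and there is a $j$-placement $z$ with $t\in\ran z$ and
$\ran z\cap b_\xi\subseteq\ran y_{j+1}$.
\end{quote}
It is valid at $j$ that such a $y$ exists. To see this, choose $z$ by Lemma \ref{worlds}(3). The
object $b_\xi$ is closed under $\aleph_j$-sequences, so it contains $\ran z\cap b_\xi$. Now apply
Lemma \ref{worlds}(3) inside $b_\xi$.

By Lemma \ref{witness} we may assume that we have a term for $y$. For $\varepsilon\in C_\xi\cap c$,
the old label of $e^\xi_\varepsilon$ is a term in elements of $\ran z$. So
$e^\xi_\varepsilon\in\ran y_{j+1}$ is valid at $j$. Use the labels
\[
b_\eta=\dom y_{j+1},\qquad e^\xi_\eta=y,\qquad
e^\eta_\varepsilon=y_{j+1}^{-1}(e^\xi_\varepsilon).
\]
The constraints of the piece $(c\cap(\xi+1))\cup\{\eta\}$ are then valid at $j$. Glue this piece with
$c$.

Now let $\eta=\max(c\cap\xi)$, and assume that $\eta<\zeta$. Take a finite piece $d$ with maximum
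$\xi$ that contains $\eta$ and $\zeta$. By the inductive hypothesis, add the stages of $d\cap\eta$ to
$c$ one after another. This adds no stage between $\eta$ and $\xi$. So
$d\cap c=(d\cap(\eta+1))\cup\{\xi\}$, which is a piece. By Lemma \ref{extension}(a), it is valid at
$j$ that its realization extends to $d$. This statement is positive, so Lemma \ref{witness} gives
terms for the remaining variables of $d$. Use them as labels, and glue $d$ with $c\cap(\eta+1)$. By
the uniqueness in Lemma \ref{glue}, the result agrees with the existing labels on $c\cap(\xi+1)$.
Finally, glue it with $c$.
\end{proof}

\begin{lemma}\label{density}
Let $p$ be a condition with base $k$.
\begin{enumerate}
\item For any countable set of variables of $p$, there is an extension in which each of them is
labelled at all levels below its own.
\item For every level $l\ge k$ and every $\xi<\aleph_{l+1}$, there is an extension with
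$\gamma_l\ge\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using a play of length $\omega$, it is enough to treat one variable $x$. We argue by induction on
its level $l>k$. We may assume that $x\in L_j$ for some $j<l$, by Lemma \ref{insert} if $l$ is a
successor and by (C2) if $l$ is a limit. By (C3), $x$ is labelled at all levels in $[j,l)$.

By the inductive hypothesis, pass to an extension $u\colon q\to p$ in which the variables of
$\sigma^p_j(x)$ are labelled at all levels below $j$. Then $\sigma=\sigma^p_j(x)[t(u_j)]$ has the
same property, and $x=\sigma$ is valid at $j$. At each level below $j$ where $x$ is not yet labelled,
label it by $\sigma$. At the other levels below $j$, the equation $x=\sigma$ is already valid by
Lemma \ref{transfer}. Clause (C3) for $x$ follows from (C3) for the variables of $\sigma$, and no
piece has changed.

(2) We argue by induction on $\xi$, for all bases at once. For successor $\xi$, take a trivial step.
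For limit $\xi$, choose $\beta\in[k,l]$, not a limit, with $\cf\xi\le\aleph_\beta$. This is possible
for limit $l$ as well, since then $\aleph_l$ is singular. By the inductive hypothesis there is a play
of length $\cf\xi$ that starts with $p\rest\beta$ and in which the stages $\gamma_l$ pass every
ordinal below $\xi$. Take its limit, and jump if $\beta>k$.
\end{proof}

\subsection{Preservation of Cofinalities}

Let $\PP$ be the set of sequences $p=\langle p_\alpha\mid 2\le\alpha<\omega_1\rangle$ such that:
\begin{itemize}
\item $p_\alpha$ is a condition for $\alpha$ with base $0$ or $1$;
\item the base is $0$ for only countably many $\alpha$;
\item if $p_\alpha$ has base $1$, then it is the trivial condition or an extension of it.
\end{itemize}
Put $q\le p$ if, for every $\alpha$, the base of $q_\alpha$ is at most that of $p_\alpha$, and the
restriction of $q_\alpha$ to the levels of $p_\alpha$ is equal to $p_\alpha$ or extends it. For each
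$\alpha$ it is dense to have base $0$ in coordinate $\alpha$, by Lemma \ref{jump} applied to the
trivial condition. By GCH, $|\PP|\le\aleph_{\omega_1+1}$.

The poset $\PP$ adds no countable sequences of ordinals. Indeed, we can meet countably many dense
open sets by a descending sequence that is a play in each coordinate, from the point where the base
of that coordinate stabilizes. The limits of these plays form a lower bound.

The next lemma is the main point of the proof. Fix a successor ordinal $\beta<\omega_1$, and put
$\rho=\aleph_\beta$. The \emph{upper part} of $p\in\PP$ is
$\langle p_\alpha\rest\beta\mid\alpha>\beta\rangle$. Plays and morphisms of upper parts are defined
coordinatewise.

\begin{lemma}\label{proper}
Let $\chi$ be large and regular. Let $\MM\prec H(\chi)$ have size $\rho$, include $\rho$, and be
closed under ${<}\rho$-sequences. Every $p\in\PP\cap\MM$ has an $(\MM,\PP)$-generic extension $q$
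such that the upper part of $q$ is the limit of a play $\pi$ with the following properties, in each
coordinate $\alpha>\beta$.
\begin{enumerate}[(i)]
\item The last stage of $q_\alpha$ at a level $l\ge\beta$ is $\delta_l=\sup(\MM\cap\aleph_{l+1})$.
\item Every variable of level above $\beta$ whose stages lie in $\MM$ is labelled at $\beta$ in some
member of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subseteq\PP$ be dense and open. A \emph{candidate} for $D$ is a triple $(\pi,r,v)$ in which
$\pi$ is a play of upper parts of limit length, $r\in D$, and $v$ is a marked morphism from the upper
part of $r$ to the limit of $\pi$. We require that the variables of $v$ are labelled at all lower
levels of $r$.

The \emph{lower data} of a candidate are the following:
\begin{itemize}
\item the conditions $r_\alpha$ for $\alpha\le\beta$;
\item the set of $\alpha>\beta$ for which $r_\alpha$ has base below $\beta$, and these bases;
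\item for each such $\alpha$, the programs, labelled variables and labels at the levels below
$\beta$, and the word $v_\beta$ with its stages.
\end{itemize}
These data have size less than $\rho$. For $\beta=1$ this uses the countability of the support at
level $0$. Let $S$ be the set of stages of the variables labelled below $\beta$, each tagged with its
coordinate and level. A \emph{pattern} specifies the lower data up to a renaming of the members of
$S$ that preserves coordinates, levels and order. It also specifies the actual values of some members
of $S$.

We build $\pi$ as the union of an increasing sequence $\langle\pi_\nu\mid\nu<\rho\rangle$ of plays
that belong to $\MM$, starting with the upper part of $p$. At limit $\nu$ we take the union and append
its limit. By Lemma \ref{density} and bookkeeping we secure (i) and (ii). We also consider each dense
open $D\in\MM$ and each pattern in $\MM$ at some step $\nu$. If there is a candidate for $D$ with this
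pattern whose play extends $\pi_\nu$, we choose such a candidate $(\pi',r',v')$ in $\MM$. We then let
$\pi_{\nu+1}$ consist of $\pi'$, followed by the limit of $\pi'$, followed by the upper part of $r'$
with the morphism $v'$. By Lemma \ref{jump} there is $q\le p$ whose upper part is the limit of $\pi$.

Let $D\in\MM$ be dense and open, and let $r\le q$. We must show that $r$ is compatible with a member
of $D\cap\MM$. By Lemma \ref{density}(1) and a trivial step, we can strengthen $r$ so that
$(\pi,r,v)$ is a candidate for $D$, for some $v$. Take the pattern of this candidate that specifies
the values of the members of $S\cap\MM$. It belongs to $\MM$, by closure. When we considered it,
$(\pi,r,v)$ showed that a suitable candidate exists, so we chose some $(\pi',r',v')\in\MM$.

Let $f$ be the renaming that takes the lower data of $r$ to those of $r'$. It fixes $S\cap\MM$. It is
injective and has values in $\MM$, so it moves every other member of $S$ out of $S$.

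We find a common extension of $r$ and $r'$, one coordinate at a time. If $\alpha\le\beta$, then
$r_\alpha=r'_\alpha$. If $r_\alpha$ has base $\beta$, it extends $r'_\alpha$, through the limit of
$\pi$. So fix $\alpha>\beta$ where the base is below $\beta$, and drop $\alpha$ from the notation.
Let $\gamma_l$ and $\gamma'_l$ be the last stages of $r$ and $r'$. Put $\delta=\delta_\beta$, so that
$\delta=\MM\cap\rho^+$, and let $\delta'=f(\delta)$ be the last stage at level $\beta$ of the limit of
$\pi'$. By construction, $\delta'$ is a limit point of $C_\delta$. The next point of $C_\delta$ is
$\gamma'_\beta$, and the word between them is $v'_\beta$.

Write $Q(t)=t^\beta(v_\beta)$ and $m(t)=\ran Q(t)_\beta$. By Lemma \ref{transfer}, it is valid at
each $j<\beta$ that $Q(t)$ is a $\beta$-tower over $b_\delta$, and that $Q(t)^l=t^l(v_l)$ for
$l\ge\beta$.

\begin{claim}\label{root}
If $j<\beta$ and all stages of $x\in L^r_j$ lie in $\MM$, then $x\in m(t)$ is valid at $j$ in $r$.
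\end{claim}

\begin{proof}
If $x$ has level below $\beta$, then $x\in H(\aleph_\beta)$ is valid at that level, and every
$\beta$-hull includes $H(\aleph_\beta)$. If $x$ has level $\beta$, its stages are below $\delta$, so
it is valid at $\beta$ that every placement of $b_\delta$ fixes $x$. If $x$ has level above $\beta$,
then $x\in m(t)$ is valid at $\beta$ by (ii), Lemma \ref{limit} and Observation \ref{persist}. In
each case Lemma \ref{transfer} finishes the proof.
\end{proof}

Apply Lemma \ref{step} to $r$, with $n=\beta-1$ and the formula
\[
y=(z,z')\text{ is a twin pair for }m(t),\quad\text{and}\quad t\in\ran z.
\]
Its hypotheses hold by Lemma \ref{worlds}(3),(6). Here we use that a hull which contains $t$ also
contains $m(t)$. We get $g\colon r^+\to r$.

At each level $j<\beta$, give the new stage a second arrow $g'_j=z'(z^{-1}(g_j))$. The requirement
already implies that this is a tower over $b_{\gamma_j}$, since $z'\circ z^{-1}$ preserves positive
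formulas and fixes $b_{\gamma_j}$. The stage is sound for the new arrow too. Given $t$, take a
$(\beta-1)$-placement $z$ with $t\in\ran z$, and take $z^+$ for $z$ and $m(t)$ as in Lemma
\ref{worlds}(6). Then $y=(z^+,z)$ and $g=z^+(z^{-1}(t))$ meet the requirement, and the second arrow is
$t$.

We now add labels to $r^+$ so that it also extends $r'$. Work at a level $j<\beta$, and put
\[
T=t(g_j),\qquad T'=t(g'_j),\qquad (Z,Z')=t(y_j),\qquad \tau=Z'\circ Z^{-1},\qquad Q=Q(T).
\]
The map $\tau$ is elementary and sends $T$ to $T'$. It takes values in $m(T)$, and it fixes
$m(T)\cap\ran Z$ pointwise. In particular it fixes the variables of $H^r_j$. So
$\tau(x)=\sigma^r_j(x)[T']$ for all $x\in L^r_j$.

For $x\in L^r_j$ with $f(x)\ne x$, label $f(x)$ by $\sigma^r_j(x)[T']$. This variable was not
labelled before, because it has a stage outside $S$. If $f(x)=x$, then $\tau(x)=x$ is valid by Claim
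\ref{root}. So in both cases
\begin{equation}\label{copy}
f(x)=\tau(x)=\sigma^{r'}_j(f(x))[T']\quad\text{is valid at }j.
\end{equation}

For $l\ge\beta$, let $e_l$ be the arrow from $\gamma'_l$ to $\delta_l$. It is not yet labelled below
$\beta$, since $\gamma'_l=f(\gamma_l)\notin S$ and $\delta_l$ is not a stage of $r'$. Label it at $j$
by $Q_l^{-1}((T')^l)$. This makes sense because $T'\in m(T)\subseteq\ran Q_l$.

Put $u_j=g'_j$ for $j<\beta$, and $u_l=g_lv_le_l$ for $l\ge\beta$. We check that $u$ is a morphism
from $r^+$ to $r'$. At the levels $\ge\beta$ it is a composition of morphisms. At a level $j<\beta$,
clause (M1) is \eqref{copy}. For (M2), if $j<l<\beta$, then $t^l(g'_l)=\tau(T^l)=(T')^l$. If
$l\ge\beta$, then
\[
t^l(u_l)=T^l(v_l)(e_l)=Q^l(e_l)=(T')^l.
\]

It remains to make $r^+$ a condition. By Observation \ref{persist}, clause (C3) needs to be checked
only for the $e_l$. At every level $j<l$ it is valid that $e_l$ is the preimage of $t(u_j)^l$ under
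the tower $t^l(g_lv_l)$, by (M2). So (C3) for $e_l$ follows from (C3) for the variables of $g_lv_l$.
The renaming $f$ fixes all stages of level below $\beta$, so (C2) needs to be checked only for the
piece at level $\beta-1$.

Let $c$ and $c'=f[c]$ be the pieces of $r$ and $r'$ at level $\beta-1$, and work at that level. We
have $\delta\in c$ and $c\cap\delta\subseteq c'$. The set $d=c'\cup\{\delta\}$ is a piece, because
$\max c'=\gamma'_\beta\in C_\delta$. The constraints of $c'$ are valid, by Observation \ref{persist}.
So is the constraint on $e_\beta$, since $Q(e_\beta)=(T')^\beta$ is a tower over $b_{\gamma'_\beta}$.
Complete from $\gamma'_\beta$ to obtain values for all the variables of $d$.

We claim that this does not change the value of $e^\delta_\varepsilon$ for
$\varepsilon\in C_\delta\cap c$. We have $\varepsilon=f(\varepsilon)<\delta'$. So the word from
$\varepsilon$ to $\gamma'_\beta$ determined by $C_\delta$ is
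$w=v'_\beta e^{\delta'}_\varepsilon=f(v_\beta e^\delta_\varepsilon)$. By \eqref{assoc} and
\eqref{copy},
\[
Q(e_\beta(w))=(T')^\beta(w)=\tau\bigl(T^\beta(v_\beta e^\delta_\varepsilon)\bigr)
=\tau\bigl(Q(e^\delta_\varepsilon)\bigr)=Q(e^\delta_\varepsilon).
\]
The last equality holds because $Q(e^\delta_\varepsilon)\in m(T)$. Hence
$e_\beta(w)=e^\delta_\varepsilon$, as claimed.

By Lemma \ref{glue} we can now label the remaining variables of $c\cup c'\cup\{\gamma_\beta+1\}$ at
level $\beta-1$ so that (C2) holds. Then $r^+$ is a condition that extends both $r$ and $r'$.
\end{proof}

\begin{corollary}\label{cover}
$\PP$ preserves cofinalities. Every set of ordinals of size $\le\aleph_1$ in the extension is
included in a ground model set of size $\aleph_1$.
\end{corollary}

\begin{proof}
Let $\rho$ be regular. The range of a function from $\rho$ to the ordinals in the extension is
included in a ground model set of size $\rho$. For $\rho=\omega$ the function is in the ground model.
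For $\omega<\rho<\aleph_{\omega_1}$ use Lemma \ref{proper}. For larger $\rho$ we have $|\PP|\le\rho$.
Both statements follow.
\end{proof}

\subsection{The Models}

Let $G$ be $\PP$-generic. The worlds in $V[G]$ are those of $V$, because no reals are added. Fix
$\alpha\ge2$ and an $\alpha$-consistent sentence $\psi$. In coordinate $\alpha$, the generic gives for
each level $j$ a program $H_j$ of length $\aleph_{j+1}$. By Lemma \ref{density}, any finitely many
variables of positive level are labelled at level $0$ by some member of $G$.

We first carry out $H_0$. By recursion on $\xi<\omega_1$ we choose worlds $B_\xi$, and values in
$B_\xi$ for the variables $o_\xi$ and $e^\xi_\varepsilon$. We maintain the following. Whenever $B_\xi$
is a $0$-object of a world $M$, these values, with $b_\zeta=B_\zeta$, realize all stages
$\zeta\le\xi$ in $M$.

Let $B_0$ be given by Lemma \ref{start}. Given $B_\zeta$, use Lemma \ref{worlds}(5) to choose a world
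$B_{\zeta+1}$ in which $B_\zeta$ is a $0$-object. By soundness it contains a suitable value for
$o_{\zeta+1}$. For limit $\delta$, let $B_\delta$ be the direct limit of the $B_\varepsilon$, for
$\varepsilon\in C_\delta$, under the embeddings given by the words $w_{\varepsilon\varepsilon'}$.
These embeddings commute by Observation \ref{basic}(3). They fix the earlier values, and we identify
those values with their images. Let $e^\delta_\varepsilon$ be the image of
$w_{\varepsilon\varepsilon'}\in B_{\varepsilon'}$, for any $\varepsilon'>\varepsilon$ in $C_\delta$.
The constraints hold by Lemma \ref{worlds}(1).

Next we assign a complete first-order $\LL$-type to each finite tuple $\bar x$ of variables. Take
$p\in G$ such that $p_\alpha$ has base $0$ and each member of $\bar x$ is a variable of its level $0$
program or is labelled at $0$. Take $q\in G$ with a morphism $q_\alpha\to p_\alpha$, and let $\gamma$
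be the last stage of $q_\alpha$ at level $0$. Choose a world $M$ in which $B_\gamma$ is a $0$-object,
and a tower $t\in M$ over $B_\gamma$. The labels then give values to $\bar x$ in $M$. Let
$\tp_{\alpha,\psi}(\bar x)$ be the type of these values.

By (M1), the values are the images under $t$ of elements of $B_\gamma$ that do not depend on $M$ or
$t$. So the type does not depend on $M$ or $t$. By (M1) again, it does not change when we strengthen
$q$. Since $G$ is directed, the types are well defined and agree on subtuples. They contain every
$\LL$-formula without $t$ that is valid at level $0$ in a member of $G$.

Let $\TT$ be the set of all $(\alpha,\psi,\bar x,\varphi)$ such that $\bar x$ is a tuple of object
variables $b_\xi$, of any levels, and $\varphi\in\tp_{\alpha,\psi}(\bar x)$. Using an enumeration in
$V$ of the $\aleph_1$ many pairs $(\alpha,\psi)$, we regard $\TT$ as a set of finite sequences of
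ordinals. Put $W=V[\TT]$. As an intermediate model of $V[G]$, it is a generic extension of $V$ with
the same reals and cofinalities.

\begin{lemma}\label{models}
In $W$, every $\alpha$-consistent sentence $\psi$ has a model of size $\aleph_\alpha$.
\end{lemma}

\begin{proof}
There are $\aleph_\alpha$ many object variables. By Observation \ref{basic}(2) and Lemma
\ref{transfer}, the types say that they lie in $H(\aleph_\alpha)$, which is the universe of $\ba$, and
that different object variables of the same level are distinct. The types determine the
quantifier-free $\ba$-type of each finite tuple. So they determine a structure $\mathfrak B\in W$, in
the language of $\ba$, that is generated by the object variables. It has size $\aleph_\alpha$.

Each finite set of generators generates a copy of a substructure of $\ba^M$, for a world $M$ into
which $B_0$ embeds. Since $\ba^M$ has Skolem functions, these substructures are elementary for the
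fragment fixed in Lemma \ref{start}, and they satisfy $\psi$. Therefore so does their directed union
$\mathfrak B$.
\end{proof}

\begin{lemma}\label{gch}
$W$ satisfies GCH.
\end{lemma}

\begin{proof}
CH holds because there are no new reals. Let $\rho=\aleph_\beta$, where $\beta<\omega_1$ is a
successor. Since $W$ and $V[G]$ have the same cardinals, it is enough to count the subsets of $\rho$
in $W$ inside $V[G]$.

Such a subset $X$ belongs to $L_\theta[a,\TT]$ for some $\theta$ and some set of ordinals $a\in V$. By
density there are $\MM$ and $q\in G$ as in Lemma \ref{proper}, where $\MM$ contains $\theta$, $a$, and
names for $X$ and $\TT$. Then $\MM[G]$ and $\MM$ have the same ordinals. Collapsing $\MM[G]$, we see
that $X\in L_{\bar\theta}[\bar a,\bar\TT]$. Here $\bar\theta<\rho^+$, the set
$\bar a\subseteq\bar\theta$ is in $V$, and $\bar\TT$ is the collapse of $\TT\cap\MM$. It is enough to
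show that there are only $\rho^+$ possibilities for $\bar\TT$.

The variables of level below $\beta$ all lie in $\MM$ and are not moved by the collapse. So consider a
coordinate $\alpha>\beta$, and let $\delta=\MM\cap\rho^+$. For each object variable $x\in\MM$ of level
$\ge\beta$ there is a term $x^*$ in the variables of $H_\beta$, not involving $t$, such that
$x=t(x^*)$ is valid at $\beta$ in $q_\alpha$. If $x$ has level $\beta$, take $x^*=x$. Otherwise use
Lemma \ref{proper}(ii): the label of $x$ has the form $\sigma[t(e^\nu_\beta)]$, and $x^*$ is
$\sigma[e^\nu_\beta]$ computed in $b_\delta$. Thus, for every first-order $\varphi$, the formula
\[
\forall\bar y\in H(\aleph_\beta)\ \bigl(\varphi(\bar y,\bar x)\leftrightarrow
b_\delta\models\varphi(\bar y,\bar x^*)\bigr)
\]
is valid at $\beta$. By Lemmas \ref{density} and \ref{transfer}, it belongs to the type of its
variables.

It follows that the types of tuples of object variables from $\MM$ can be read off from $\delta$, the
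terms $x^*$, and the types of tuples of variables of level $\le\beta$. The last of these do not depend
on $\MM$. So $\bar\TT$ is determined by $\delta$ and by the table that assigns $x^*$ to the collapse
of $x$, in each coordinate. This table belongs to $H(\rho^+)^V$, which has size $\rho^+$. Hence
$2^\rho=\rho^+$ in $W$.

Now let $\mu\le\aleph_{\omega_1}$ be singular. It is a strong limit in $W$, and $\cf\mu\le\aleph_1$.
By Corollary \ref{cover}, in $W$ we have
$2^\mu=\mu^{\cf\mu}\le(\mu^{\aleph_1})^V\cdot2^{\aleph_1}=\mu^+$. Above $\aleph_{\omega_1}$, GCH holds
because $|\PP|\le\aleph_{\omega_1+1}$.
\end{proof}

By Lemma \ref{models}, every $\alpha$-consistent sentence has a model of size $\aleph_\alpha$ in $W$.
The converse holds in $W$ by Lemma \ref{gch} and the remark after Definition \ref{consdef}. This
completes the proof of Theorem \ref{main}. \qed

\medskip

The programs and their labels do not depend on the sentence $\psi$. In this respect they play the part
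that morasses play in Jensen's theorems. We have obtained them only by forcing, and we do not know the
answer to the following.

\begin{openq}
Does $V=L$ imply that, for every countable $\alpha$, every $\alpha$-consistent sentence has a model of
size $\aleph_\alpha$?
\end{openq}

\end{document}
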